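\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathsf{SL}}
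\newcommand{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\title{\sc Generators and relations for the modules of vector-valued Siegel modular forms of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Fix an even integer $j$. The Siegel modular forms of degree $2$, level $1$ and weight $\Sym^j(\St)\otimes\det^k(\St)$, with $k$ of a given parity, form a module over the ring of classical forms of even weight. We show that this module is free exactly when $j=0,4,6,8,12$, and we find its projective dimension for every $j$. For all $j\geq4$ it is generated in weights $k\leq23$. For large $j$ it is generated in weights $k\le19$, and neither bound can be lowered. For large $j$ and odd $k$ we determine all weights that occur in the minimal free resolution, together with the asymptotics of the graded Betti numbers.
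\end{abstract}

\section{Introduction}
The modules of Siegel modular forms of degree $2$ with values in $\Sym^j$ have so far been studied one $j$ at a time. Satoh \cite{satoh} and Ibukiyama \cite{ibukiyama} treated $j=2$, $j=4$ and the even weights for $j=6$. Van Dorp \cite{vandorp} showed that the forms of odd weight for $j=6$ are a free module on generators of weights $11,13,\dots,23$. The cases $j=8$ and $j=10$ are due to Kiyuna \cite{kiyuna} and Takemori \cite{takemori}, and Cl\'ery, Faber and van der Geer \cite{cfg2} did the same for forms with character and $j\leq10$. These authors construct generators explicitly and compare the result with Tsushima's dimension formula \cite{tsushima}.

Here we treat all $j$ at once, without constructing generators. We read the structure of a module from sheaf cohomology, as Candelori and Franc \cite{candelorifranc} did in degree $1$. Most of the cohomology that we need follows from a theorem of Petersen \cite{petersen}. To control the weights of generators and relations, we restrict modular forms to the compact curve on which the Eisenstein series of weights $4$ and $6$ both vanish.

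\subsection{Siegel modular forms}
Let $\Gamma_g=\Sp(2g,\Z)$. We write $2\times2$ matrices as $(a,b;c,d)$ and points of the Siegel upper half-space $\H_2$ as $\tau=(\tau_1,z;z,\tau_2)$. A modular form of weight $(j,k)$ is a holomorphic function $F(\tau,\xi)$ that is a homogeneous polynomial of degree $j$ in $\xi=(x,y)$ and is invariant under
\[
(F|\gamma)(\tau,\xi)=\det J(\gamma,\tau)^{-k}\,F\bigl(\gamma\tau,\xi J(\gamma,\tau)^{-1}\bigr),\qquad J(\gamma,\tau)=c\tau+d,
\]
for all $\gamma=(a,b;c,d)\in\Gamma_2$. The space of these forms is $M_{(j,k)}$. It is zero for odd $j$, so $j$ will always be even. When $j$ is fixed we call $k$ the weight. By Igusa \cite{igusa1}, the classical forms of even weight form the polynomial ring
\[
R=\C[\phi_4,\phi_6,\chi_{10},\chi_{12}].
\]
On $z=0$ we have $\phi_k=E_k(\tau_1)E_k(\tau_2)$ for $k=4,6$, where $E_k$ is the elliptic Eisenstein series, and $\chi_{10}$ vanishes there to order $2$. For $i=0,1$ we consider the $R$-module $M^i_{(j,\ast)}=\bigoplus_{k\equiv i(2)}M_{(j,k)}$, which has rank $j+1$.

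\begin{mainthm}
The $R$-module $M^i_{(j,\ast)}$ is free if and only if $j\in\{0,4,6,8,12\}$. It is generated in weights $k\leq23$ for every $j\geq4$, and in weights $k\leq19$ for every sufficiently large $j$.
\end{mainthm}

The full statement, which also describes the relations, is in Section~\ref{sec:statement}.

\subsection{Coherent cohomology}
Let $\Ab$ be a smooth projective toroidal compactification of the moduli space of principally polarized abelian surfaces with level $3$ structure. We choose it so that $G=\Sp(4,\Z/3)$ acts and the boundary $D$ has simple normal crossings. Let $U$ be the Hodge bundle, $L=\det U$ and $U_{j,k}=\Sym^jU\otimes L^k$. The bundle $U$ is nef \cite{kawamata}, the canonical bundle of $\Ab$ is $L^3(-D)$, and $U_{j,k}^\vee=U_{j,-j-k}$. Let $\pi:\Ab\to X=\mathrm{Proj}\,R$ be the map to the Satake compactification of level $1$. The boundary of $X$ is given by $\chi_{10}=\chi_{12}=0$.

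Write $s_k=\dim S_k(\Gamma_1)$, and let $s_k'$ be the number of normalized eigenforms in $S_k(\Gamma_1)$ whose central $L$-value is zero. Let $s_{j,k}$ be the dimension of the space of cusp forms of weight $(j,k)$ \emph{modulo Saito--Kurokawa lifts}. Fix $j\geq12$. Put $\delta=1$ if $j\equiv2\ (4)$ and $\delta=0$ otherwise, and put
\[
m(k)=s_{j+2k-4,\,4-k}+s_{j+2}\,s_{j+2k-2}\qquad(2-j/2\leq k\leq1).
\]
We define $h^1(k)$ and $h^2(k)$ by the following table, leaving two entries undefined.
\begin{equation}\label{table}
\begin{array}{l|l|l}
k & h^1(k) & h^2(k)\\ \hline
k\geq3 & 0 & 0\\
k=2 & \ast & 0\\
3-j/2\leq k\leq1 & m(k) & 0\\
k=2-j/2 & m(k) & \delta s_{j+2}\\
k=1-j/2 & \delta s'_{j+2} & m(2-j/2)+s'_{j+2}\\
2-j\leq k\leq-j/2 & 0 & m(3-j-k)+s_{j+2}\\
k=1-j & 0 & \ast\\
k\leq-j & 0 & s_{j+2}
\end{array}
\end{equation}

\begin{theorem}[Petersen, Lan]\label{cited}
Let $j\geq12$ and write $T^q_k=H^q(\Ab,U_{j,k}(-D))^G$.
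\begin{enumerate}
\item[(i)] If $k\geq3$, then $T^q_k=0$ for $q>0$, and the Siegel operator maps $M_{(j,k)}$ onto $S_{j+k}(\Gamma_1)$.
\item[(ii)] If $k\leq1$ and $k\neq1-j$, then
\[
\dim T^1_k=h^1(k)+s_{j+k},\qquad\dim T^2_k=h^2(k)+\dim M_{2-j-k}(\Gamma_1).
\]
\item[(iii)] We have $T^2_2=0$, and $R^q\pi_*U_{j,k}(-D)=0$ for all $k$ and all $q>0$.
\end{enumerate}
\end{theorem}

Part (i) is stated in \cite[\S2]{petersen}. Part (ii) lists Hodge numbers of \cite[Theorem~2.1]{petersen}. Namely, by the theorem of Faltings and Chai recalled there, $T^q_k$ is the piece $\mathrm{gr}_F^{a+2}H_c^{q+2}$, $\mathrm{gr}_F^{b+1}H_c^{q+1}$ or $\mathrm{gr}_F^0H_c^q$ of the cohomology of the local system $\mathbb V_{a,b}$ on $\mathcal A_2$. Here $(a,b)$ is respectively $(j+k-3,1-k)$, $(-k,j+k-2)$ or $(-k,-j-k)$, whichever satisfies $a\geq b\geq0$. Part (iii) is a case of the vanishing theorems in \cite[\S\S4.1, 4.2]{lan}. The first of these applies because $(j,2)$ is the cohomological weight $(j,1)$ twisted by $\det$.

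We also use that $M_{(j,k)}=0$ for $j>0$ and $k\leq1$, and that $M_{(j,2)}=0$ for $j\leq52$ (see \cite{clerygeer}). By (i), Tsushima's formula holds for $k\geq3$. It gives
\begin{equation}\label{asymptotic}
\dim M_{(j,k)}=\frac{(k-2)j^3}{17280}+O(j^2)\qquad(k\geq3\text{ fixed})
\end{equation}
and the following values (cf.\ the table in \cite{geer}, and \cite{petersen} for $k=3$):
\begin{equation}\label{values}
s_{j,k}=0\ \text{ if }j+2k\leq20,\qquad s_{10,6}=s_{0,11}=s_{0,12}=0,\qquad s_{6,8}=s_{8,8}=s_{12,6}=1.
\end{equation}

\section{Results}
In Sections \ref{sec:sheaves}--\ref{sec:large} we assume $j\geq12$. We write $M_k=M_{(j,k)}$ and $M=\bigoplus_kM_k$.

\subsection{Sheaves of modular forms}\label{sec:sheaves}
Let $\cF_k=(\pi_*U_{j,k})^G$. These are the coherent sheaves on $X$ attached to the finitely generated graded module $M$, and $H^0(\cF_k)=M_k$. So the local cohomology of $M$ at the irrelevant ideal vanishes in degrees $0$ and $1$, and it equals $\bigoplus_kH^q(\cF_k)$ in degree $q+1\geq2$. The Auslander--Buchsbaum formula now gives the following criterion.

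\begin{lemma}\label{criterion}
The projective dimension of $M^i_{(j,\ast)}$ is at most $2$. It is at most $1$ if and only if $H^1(\cF_k)=0$ for all $k\equiv i\ (2)$. The module is free if and only if $H^1(\cF_k)=H^2(\cF_k)=0$ for all $k\equiv i\ (2)$.
\end{lemma}

\begin{proposition}\label{cohomology}
For $q=1,2$ we have $\dim H^q(\cF_k)=h^q(k)$ whenever $h^q(k)$ is defined. The space $H^3(\cF_k)$ is dual to $M_{3-j-k}$.
\end{proposition}

\begin{proof}
Let $\cS_k=(\pi_*U_{j,k}(-D))^G$, so that $H^q(\cS_k)=T^q_k$ by Theorem~\ref{cited}(iii). By Theorem~\ref{cited}(i), the sheaves $\cF_k/\cS_k$ are attached to the module $\bigoplus_kS_{j+k}(\Gamma_1)=\Delta\cdot\C[E_4,E_6]$. Their only cohomology groups are therefore $H^0=S_{j+k}(\Gamma_1)$ and $H^1=M_{2-j-k}(\Gamma_1)^\vee$. Hence $H^3(\cF_k)=T^3_k$, which is Serre dual to $M_{3-j-k}$, and there is an exact sequence
\[
M_k\to S_{j+k}(\Gamma_1)\to T^1_k\to H^1(\cF_k)\to M_{2-j-k}(\Gamma_1)^\vee\to T^2_k\to H^2(\cF_k)\to0.
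\]
For $k>2-j$ the fifth term is zero. The claim then follows from Theorem~\ref{cited}, since $M_k=0$ for $k\leq1$.

Now let $k\leq2-j$. By the Leray spectral sequence, $H^1(\cF_k)$ embeds in $H^1(\Ab,U_{j,k})^G$. This space is dual to $T^2_{3-j-k}$, which is zero because $3-j-k\geq1$. So $H^1(\cF_k)=0$, and the exact sequence gives $H^2(\cF_k)$.
\end{proof}

\subsection{The curve $\phi_4=\phi_6=0$}
Let $C\subset X$, $C'\subset\Ab$ and $\widetilde C\subset\H_2$ be defined by $\phi_4=\phi_6=0$. The curve $C=\mathrm{Proj}\,\C[\chi_{10},\chi_{12}]$ is a projective line that misses the boundary, and $C=C'/G$. The curve $C'$ is connected, being an intersection of two ample divisors in the Satake compactification of level $3$. Put
\[
\cW_k=\bigl(\pi_*(U_{j,k}|_{C'})\bigr)^G,\qquad W_k=H^0(\cW_k),\qquad e_C(k)=\dim W_k-\dim H^1(\cW_k).
\]
We divide all degrees on $C'$ by the order of $G/\pm1$. Near a point with a stabilizer of order $n$, a $(G/\pm1)$-bundle on a smooth curve splits into equivariant line bundles. Its \emph{exponents} are the classes modulo $n$ of the vanishing orders of invariant sections of these line bundles.

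Let $\omega=e^{2\pi\ii/3}$ and $\tau_0=(\omega,0;0,\ii)\in\widetilde C$. A Cayley transformation in $\SL(2,\C)\times\SL(2,\C)$ identifies $\H_2$ with
\[
\cD=\{Z=(w_1,u;u,w_2)\mid1-\bar ZZ>0\}
\]
and sends $\tau_0$ to $0$. We use it to transfer modular forms and the group action to $\cD$. It takes the loci $z=y=0$ and $z=x=0$ to $u=y=0$ and $u=x=0$. The subgroup $\mu_6\times\mu_4$ of $\Gamma_1\times\Gamma_1$ fixes $\tau_0$ and acts diagonally in the new coordinates. In weight $(j,k)$, the monomial $u^\nu x^{j-r}y^r$ is invariant under it if and only if
\begin{equation}\label{admissible}
j+k-r+\nu\equiv0\ (6)\qquad\text{and}\qquad k+r+\nu\equiv0\ (4).
\end{equation}
We then call the pair $(r,\nu)$ \emph{admissible}.

\begin{lemma}\label{curve}
The scheme $C'$ is a smooth curve with canonical bundle $L^{13}$, and $\deg L=1/60$. The function $u$ is a local coordinate on $\widetilde C$ at $\tau_0$. The map $C'\to C$ has Galois group $G/\pm1$ and three branch points, of orders $2$, $5$ and $12$. For every even $j\ge0$, the exponents of $U_{j,k}$ at these points are respectively
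\[
k+r,\qquad j+3k+r,\qquad2j-k+7r\qquad(0\leq r\leq j).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_2/\pm1$ act on $\H_2\times\C^*$ by $\gamma(\tau,t)=(\gamma\tau,\det J(\gamma,\tau)^{-2}t)$. The map
\[
\Theta(\tau,t)=(t^2\phi_4,t^3\phi_6,t^5\chi_{10},t^6\chi_{12})
\]
identifies the quotient with an open subset of $\mathrm{Spec}\,R=\C^4$. Its Jacobian is a unit times $\chi_{35}$ \cite{aokiibukiyama}. By Igusa's formula \cite[p.~849]{igusa2}, we have $t^{35}\chi_{35}^2=Q\circ\Theta$ for a polynomial $Q$ with
\[
Q(0,0,v_3,v_4)=v_3(\alpha v_3^6+\beta v_4^5),\qquad\alpha\beta\neq0.
\]
So at each non-zero point where the hypersurface $Q=0$ meets the plane $v_1=v_2=0$, it is smooth and transversal to that plane. Over such a point $\Theta$ is locally a cyclic cover of some order $n$, branched along $Q=0$. Comparing $Q\circ\Theta$ with the square of the Jacobian gives $n=2(n-1)$, so $n=2$. Over the other non-zero points of the plane, $\Theta$ is unramified. Hence $\phi_4$ and $\phi_6$ cut out $\widetilde C$ transversally, and adjunction gives the canonical bundle $L^{3+4+6}$.

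For $\tau\in\widetilde C$, the stabilizer of $\tau$ in $\Gamma_2/\pm1$ acts on $\{\tau\}\times\C^*$ through the group of all $t$ with $\Theta(\tau,t)=\Theta(\tau,1)$. This group has order $6$ if $\chi_{10}(\tau)=0$, order $5$ if $\chi_{12}(\tau)=0$, and order $1$ otherwise. The kernel of the action has order $2$ where $Q=0$ and is trivial elsewhere. So the non-trivial stabilizers have orders $12$, $5$ and $2$. They occur over the three points of $C$ at which $\chi_{10}$, $\chi_{12}$ and $\alpha\chi_{10}^6+\beta\chi_{12}^5$ vanish. The zeros of $\chi_{12}$ on $C'$ are simple, so $12\deg L=1/5$.

At a point of order $2$, the stabilizer acts on the cotangent space $\Sym^2U$ by a reflection. Its eigenvalues on $U$ are therefore $1$ and $-1$, which gives the first list.

An element of order $5$ of $\Gamma_2$ has all four primitive fifth roots of unity as eigenvalues on $U\oplus\bar U$. So its eigenvalues on $U$ are $\zeta,\zeta^2$ for one such root $\zeta$. It acts on $L$ by $\zeta^3$. Since $\chi_{12}$ has a simple zero, it acts on the cotangent line of $C'$ by $\zeta^{-36}=\zeta^{-1}$. This gives the second list.

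Finally, $\phi_4$ and $\phi_6$ are even in $u$, so $u$ is a coordinate on $\widetilde C$ at $\tau_0$. The stabilizer of $\tau_0$ is $(\mu_6\times\mu_4)/\pm1$, because this group has order $12$. Condition (\ref{admissible}) is equivalent to $\nu\equiv2j-k+7r\ (12)$.
\end{proof}

Writing $\{\cdot\}$ for the fractional part, we obtain from the Riemann--Roch theorem on $C$ that
\begin{equation}\label{RR}
e_C(k)=\sum_{r=0}^j\left(1+\frac{j+2k}{120}-\Bigl\{\frac{k+r}2\Bigr\}-\Bigl\{\frac{j+3k+r}5\Bigr\}-\Bigl\{\frac{2j-k+7r}{12}\Bigr\}\right).
\end{equation}

\begin{proposition}\label{stable}
The bundle $U|_{C'}$ is polystable and ample. If $k\geq13-j/2$, then $H^1(\cW_k)=0$.
\end{proposition}

\begin{proof}
Let $\cN\subset U|_{C'}$ be a $G$-invariant line subbundle. At each ramification point it is one of the two eigenlines. Lemma~\ref{curve}, applied to $U_{2,-1}$ with $r=0$ or $2$, therefore gives
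\[
\deg(\cN^2\otimes L^{-1})\equiv\tfrac12\pm\tfrac15\pm\tfrac5{12}\pmod\Z .
\]
So this degree is $\pm7/60$ or $\pm17/60$ modulo $\Z$. It is at most $1/60$, because $U$ is nef and hence $\deg\cN\leq\deg L$. It follows that it is negative. The Harder--Narasimhan filtration and the socle are $G$-invariant, so $U|_{C'}$ is polystable. Since its degree is positive, it is ample \cite[Theorem~6.4.15]{lazarsfeld}.

The space $H^1(\cW_k)$ is dual to $H^0(C',U_{j,13-j-k})^G$, and this bundle is semistable of slope $(13-j/2-k)/60$. Only the case of slope zero needs an argument. By \cite{ns}, the bundle $\PP(U|_{C'})$ has a flat unitary connection, which is unique and hence $G$-invariant. Its monodromy group on the orbifold $C$ is generated by three rotations of the sphere, of orders $2$, $5$ and $12$, with product $1$. A non-zero invariant section of $U_{j,-j/2}$ would be flat, so its zeros in a fibre would give a finite orbit of this group. A subgroup of $\mathsf{SO}(3)$ with a finite orbit and an element of order $12$ lies in a conjugate of $\mathsf O(2)$. There, elements of orders $5$ and $12$ commute, and their product has order $60$. This is a contradiction.
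\end{proof}

\subsection{Restriction to the curve}
The Koszul complex
\begin{equation}\label{koszul}
0\to\cF_{k-10}\to\cF_{k-4}\oplus\cF_{k-6}\to\cF_k\to\cW_k\to0
\end{equation}
of $\phi_4,\phi_6$ is exact. In the interior of $X$ this holds because the $U_{j,k}$ are locally free. Near a boundary point it holds because $\phi_4$ or $\phi_6$ is invertible there. Taking sections, we see that $\phi_4,\phi_6$ is a regular sequence on $M$. Put
\[
N=M/(\phi_4,\phi_6)M,
\]
and let $\res_k:N_k\to W_k$ be the restriction map. Splitting (\ref{koszul}) into two short exact sequences gives three implications:
\begin{align}
H^1(\cF_{k-10})=0&\ \Longrightarrow\ \res_k\text{ is injective},\label{inj}\\
H^1(\cF_{k-4}\oplus\cF_{k-6})=H^2(\cF_{k-10})=0&\ \Longrightarrow\ \res_k\text{ is surjective},\label{surj}\\
H^1(\cF_k)=H^2(\cF_{k-4}\oplus\cF_{k-6})=H^3(\cF_{k-10})=0&\ \Longrightarrow\ H^1(\cW_k)=0.\label{van}
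\end{align}
The same complex fills the gaps in table (\ref{table}) in the cases that we need.

\begin{lemma}\label{gaps}
If $12\leq j\leq20$, then $H^1(\cF_2)=0$. If $j=12$, then $H^1(\cF_k)=H^2(\cF_k)=0$ for all $k$.
\end{lemma}

\begin{proof}
Let $e(k)$ be the Euler characteristic of $\cF_k$. By (\ref{koszul}),
\[
e_C(k)=e(k)-e(k-4)-e(k-6)+e(k-10).
\]
Formula (\ref{RR}), Proposition~\ref{cohomology} and (\ref{values}) give these values:
\[
\begin{array}{l|rrrrr}
j&12&14&16&18&20\\ \hline
e_C(2)&0&1&1&2&2\\
e(-2)&0&0&0&-1&-1\\
e(-4)&0&0&0&-1&-1\\
e(-8)&0&1&1&0&0
\end{array}
\]
In each column $e(2)=0$. The groups $H^0$, $H^2$ and $H^3$ of $\cF_2$ vanish, so $H^1$ vanishes too.

Let $j=12$. All defined entries of (\ref{table}) are zero, by (\ref{values}) and because $s_{14}=0$. This leaves $H^2(\cF_{-11})$. Formula (\ref{RR}) gives $e_C(-1)=0$, and $e(-1)=e(-5)=e(-7)=0$, so $e(-11)=0$. The groups $H^0$ and $H^1$ of $\cF_{-11}$ vanish, and $H^3$ is dual to $M_2=0$. Hence $H^2(\cF_{-11})=0$.
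\end{proof}

\begin{proposition}\label{restriction}
The map $\res_k$ is surjective for $k\geq9$ and bijective for $k\geq13$. For $k\geq2$ we have $H^1(\cW_k)=0$.
\end{proposition}

\begin{proof}
The first statement follows from (\ref{inj}), (\ref{surj}) and Proposition~\ref{cohomology}. For $j\geq22$ the second is contained in Proposition~\ref{stable}. For $j\leq20$ we use (\ref{van}). We have $H^1(\cF_k)=0$ by Proposition~\ref{cohomology} and Lemma~\ref{gaps}. We have $H^2(\cF_l)=0$ for $l\geq-4$, by (\ref{table}) if $j\geq14$ and by Lemma~\ref{gaps} if $j=12$. Finally, $H^3(\cF_{k-10})$ is dual to $M_{13-j-k}=0$.
\end{proof}

In lower weights there are obstructions to surjectivity. They come from Taylor expansion along $z=0$, a method used for instance in \cite{cfg1}. We regard a modular form as a section of a line bundle on $\H_2\times\PP^1$. Let $p$ and $p'$ be the points $y=0$ and $x=0$ over $\tau_0$. Put
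\[
\epsilon=0\ \text{ if }j\equiv2\ (6),\qquad\epsilon=1\ \text{ otherwise.}
\]

\begin{lemma}\label{taylor}
A cusp form of weight $(j,k)$ vanishes to order at least $12-k$ at $p$ and at $p'$.
\end{lemma}

\begin{proof}
Let $\sum_{r+\nu=n}f_{r,\nu}(\tau_1,\tau_2)z^\nu x^{j-r}y^r$ be the non-zero part of lowest degree in $(z,y)$. An element $(a,b;c,d)$ of the second factor of $\Gamma_1\times\Gamma_1$ has $J=(1,0;cz,c\tau_2+d)$. It divides $z$ and $y$ by $c\tau_2+d$, and it changes $\tau_1$ and $x$ by terms of degree $2$ in $(z,y)$. So each $f_{r,\nu}$ is a cusp form of weight $k+n$ in $\tau_2$, and $k+n\geq12$. The argument at $p'$ is symmetric.
\end{proof}

\begin{proposition}\label{obstruction}
Let $j\geq44$. Let $k\in\{1,3,5\}$, or let $k=7$ and $\epsilon=1$. Then $\res_k$ is not surjective, and $\chi_{10}W_{k+2}+\chi_{12}\res_k(N_k)\neq W_{k+12}$.
\end{proposition}

\begin{proof}
If $k\leq5$, choose $\nu\in\{0,1\}$ with $j+2k+2\nu\equiv2\ (4)$ and put $r=j+k+\nu-6$. If $k=7$, take $(r,\nu)=(1,0)$ when $j\equiv0\ (6)$ and $(r,\nu)=(0,1)$ when $j\equiv4\ (6)$. The pair $(r,\nu)$ is admissible in the weights $l=k$ and $l=k+12$.

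Let $\lambda$ be the functional on $W_l$ given by the coefficient of $u^\nu x^{j-r}y^r$. It vanishes on multiples of $\chi_{10}$, since $\nu\leq1$. It is non-zero, because $H^1(\cW_{l-10})=0$ by Proposition~\ref{stable}, so that $W_l$ maps onto the sections of $\cW_l/\chi_{10}\cW_{l-10}$. Forms of odd weight are cusp forms, and our monomial has order less than $12-k$ at $p'$ (if $k\leq5$) or at $p$ (if $k=7$). By Lemma~\ref{taylor}, $\lambda$ vanishes on $\res_k(N_k)$ and on $\chi_{12}\res_k(N_k)$.
\end{proof}

\subsection{Weights $7$ and $8$ for large $j$}\label{sec:large}
We now show that in weights $7$ and $8$ there is eventually no other obstruction.

\begin{proposition}\label{large}
For all sufficiently large $j$, the map $\res_8$ is surjective and $\dim\coker\res_7=\epsilon$.
\end{proposition}

We first reduce the problem to a bounded number of Taylor coefficients at $p$. We then produce those coefficients with Poincar\'e series.

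Modular forms are sections of $\cO(j)\otimes L^k$ on the bundle $\PP(U)$ over $\Ab$, whose interior is a quotient of $\cD\times\PP^1$. The line bundle $\cO(-1)$ has the invariant metric
\[
\|\xi\|_Z^2=\xi(1-\bar ZZ)^{-1}\xi^*.
\]
The group $\Sp(4,\R)$ acts transitively on $\cD\times\PP^1$, and the stabilizer of $p$ is $\mathsf U(1)\times\mathsf U(1)$. The disc $\Lambda=\{w_1=u=y=0\}$ is the orbit of $p$ under $\mathsf U(1)\times\SL(2,\R)$. Its translates therefore foliate $\cD\times\PP^1$, and we call them \emph{leaves}. Near $p$ we have
\[
\log\|(1,y)\|_Z^2=|w_1|^2+|u|^2+|y|^2+\text{higher terms}.
\]
So the curvature form of $\cO(1)$ is semipositive, and its kernel at each point is the tangent line of the leaf.

\begin{lemma}\label{leaves}
A leaf on which $\phi_4$ vanishes identically is a $\Gamma_2$-translate of $\Lambda$.
\end{lemma}

\begin{proof}
The leaf projects to a disc $B\subset\H_2$, which is an open part of a line in the compact dual. The leaf and $B$ have the same stabilizer, a conjugate of $\mathsf U(1)\times\SL(2,\R)$, so $B$ determines the leaf. By the Ax--Lindemann theorem \cite{pilatsimerman}, the Zariski closure of the image of $B$ in $\mathcal A_2$ is weakly special, and it is contained in $\phi_4=0$. The weakly special surfaces are the Humbert surfaces. Their closures contain the zero-dimensional cusp, where $\phi_4\neq0$. So the Zariski closure is a curve, and $B$ is an orbit of $\mathbf H(\R)^+$ for a connected semisimple $\Q$-subgroup $\mathbf H$ of $\Sp(4)$. The group $\mathbf H(\R)^+$ must be the factor $\SL(2,\R)$ of the stabilizer, so the plane in $\R^4$ that this factor fixes is rational.

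The abelian surfaces along $B$ are therefore the quotients of $E\times E'$ by the graph of an isomorphism $E[n]\to E'[n]$, where $n\geq1$ and the elliptic curve $E$ are fixed and $E'$ varies. At the rational boundary points of $B$ they converge in $X$ to the boundary points $E/K$, and every cyclic subgroup $K\subset E$ of order $n$ occurs. Thus $E_4$ vanishes at every $E/K$. Write $E=\C/(\Z+\Z t)$ with $\mathrm{Im}\,t\geq\sqrt3/2$, and let $K$ be generated by $1/n$. Then $nt$ is $\Gamma_1$-equivalent to $\omega$, so $\mathrm{Im}\,nt\le\sqrt3/2$. This forces $n=1$ and $E\cong\C/(\Z+\Z\omega)$.
\end{proof}

\begin{lemma}\label{extension}
Let $k\in\{7,8\}$. There is an integer $n$ such that, for all large $j$, every element of $W_k$ that vanishes to order at least $n$ at $p$ lies in the image of $\res_k$.
\end{lemma}

\begin{proof}
Let $Y\subset\PP(U)$ be the divisor of $\phi_4$ and let $Y_C=\PP(U|_{C'})\subset Y$. Suppose that $V\subset Y$ is a subvariety of positive dimension that meets $Y_C$, and that $\cO(1)|_V$ is not big.

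Our metric on $\cO(1)$ extends over the boundary as a singular metric with semipositive curvature. Indeed, in a standard frame at the boundary $\|\xi\|^2$ is a constant multiple of $\xi(\mathrm{Im}\,\tau)^{-1}\xi^*$, which is locally bounded above. A line bundle with such a metric is big if the curvature is strictly positive on a non-empty open set \cite[Theorem~1.2]{boucksom}. Applying this on a resolution of $V$, we see that the curvature is degenerate at all smooth interior points of $V$. So $V$ is tangent to the leaves there. By analytic continuation and continuity, $V$ contains the leaf through each of its interior points. The zeros of $\phi_6$ on $\Lambda$ are the translates of $p$, so Lemma~\ref{leaves} shows that $V\cap Y_C$ lies in the finite orbit $Gp$.

For a nef line bundle on a projective scheme, the augmented base locus is the union of the subvarieties on which the bundle is not big. This is Birkar's extension \cite[Theorem~1.4]{birkar} of a theorem of Nakamaye. So there are an ample line bundle $A$ on $Y$ and an integer $a>0$ such that the base locus of $\cO(a)\otimes A^{-1}$ meets $Y_C$ only in $Gp$. After replacing $\cO(a)$ and $A$ by a common power, Fujita's vanishing theorem \cite[Theorem~1.4.35]{lazarsfeld} gives
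\begin{equation}\label{fujita}
H^1\bigl(Y,\mathcal I_{Y_C}\otimes L^k(-D)\otimes A\otimes\cO(j-a)\bigr)=0\qquad\text{for all }j\geq a.
\end{equation}
Let $\mathfrak b\subset\cO_{Y_C}$ be the ideal generated by a basis $(f_l)$ of $H^0(Y,\cO(a)\otimes A^{-1})$. Choose $n$ such that $\mathfrak b$ contains the $n$-th power of the ideal of $Gp$.

An element $F\in W_k$ that vanishes to order $n$ at $p$ does so at all points of $Gp$. It is thus a section of $\mathfrak b\otimes\cO(j)\otimes L^k$. The bundle $\cO(1)$ is ample on $Y_C$ by Proposition~\ref{stable}. So for large $j$ we can write $F=\sum f_lg_l$, where the $g_l$ are sections of $L^k\otimes A\otimes\cO(j-a)$ on $Y_C$. By (\ref{fujita}), $F$ extends to a section of $\cO(j)\otimes L^k(-D)$ on $Y$. We average this section over $G$. The obstruction to extending it to $\PP(U)$ then lies in $T^1_{k-4}$, which is zero by Theorem~\ref{cited}(i).
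\end{proof}

The next lemma uses peak sections in the manner of Tian \cite{tian}, here in the form of Poincar\'e series.

\begin{lemma}\label{peak}
Let $k\in\{7,8\}$ and fix $n$. Let $I$ be the set of admissible pairs $(r,\nu)$ with $12-k\leq r+\nu<n$. For large $j$, there is a cusp form of weight $(j,k)$ whose restriction to $\widetilde C$ has arbitrarily prescribed coefficients at the monomials $u^\nu x^{j-r}y^r$ with $(r,\nu)\in I$.
\end{lemma}

\begin{proof}
Let $j$ tend to infinity in a fixed class modulo $6$, so that $I$ is fixed. For $(r,\nu)\in I$ put $\kappa=k+r+\nu$ and
\[
\sigma_j=j^{(r+\nu)/2}u^\nu x^{j-r}y^r,\qquad P_j=\sum_{\gamma\in\Gamma_2}\sigma_j|\gamma.
\]
Suppose that $\|\xi\|_Z=1$. Then $|x|^2+|y|^2\leq1$, and the Cauchy--Schwarz inequality gives $|x|^2\leq1-|w_1|^2-|u|^2$. So $|x|=1$ only on $\Lambda$, and
\[
|\sigma_j|\leq\bigl(j(1-|x|^2)\bigr)^{(r+\nu)/2}|x|^{j-r}.
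\]
The right-hand side is bounded by a constant $c_0$ independent of $j$. For each $\theta<1$ it tends to $0$ uniformly on $|x|\leq\theta$. By homogeneity, for all $Z$ and $\xi$,
\begin{equation}\label{dominated}
|(\sigma_j|\gamma)(Z,\xi)|\leq c_0\,|\det J(\gamma,Z)|^{-k}\,\|\xi\|_Z^j.
\end{equation}
The series $\sum_\gamma|\det J(\gamma,Z)|^{-k}$ converges locally uniformly for $k\geq6$, because $|\det J|^{-6}$ is the real Jacobian of $\gamma$ and $\cD$ is bounded. So $P_j$ is a modular form. By (\ref{dominated}) and unfolding, its invariant norm is integrable over $\Gamma_2\backslash\cD$, so it is a cusp form.

Let $Z(u)$ parametrize $\widetilde C$ near $0$. We evaluate $P_j$ at $Z=Z(u/\sqrt j)$ and $\xi=(1,y/\sqrt j)$, with $(u,y)$ in a compact set. There $\|\xi\|_Z^2=1+O(1/j)$, so (\ref{dominated}) allows us to take the limit term by term. The terms with $\gamma p\notin\Lambda$ tend to $0$. The other $\gamma$ form the stabilizer $\mu_6\times\Gamma_1$ of $\Lambda$, and $\mu_6$ fixes $\sigma_j$ by (\ref{admissible}). Write an element of $\Gamma_1$ in the disc model as $(a,b;c,d)$ and put $\eta=cw_2+d$. Its term is
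\[
\eta^{-\kappa}u^\nu y^r\Bigl(1-\frac{cuy}{j\eta}\Bigr)^{j-r}.
\]
So the rescaled functions $P_j$ converge locally uniformly to
\[
6u^\nu y^r\sum_{\Gamma_1}d^{-\kappa}e^{-cuy/d}=6\Bigl(\sum_{\Gamma_1}d^{-\kappa}\Bigr)u^\nu y^r+\text{terms of higher degree}.
\]
Up to a non-zero factor, $\sum d^{-\kappa}$ is the value at $(\ii,\ii)$ of the reproducing kernel of $S_\kappa(\Gamma_1)$. Since $\kappa\geq12$ and $4\mid\kappa$, this space contains $\Delta E_4^{(\kappa-12)/4}$, which is non-zero at $\ii$. So $\sum d^{-\kappa}\neq0$.

Thus the $I\times I$ matrix of rescaled Taylor coefficients of our Poincar\'e series tends to an invertible triangular matrix. It is therefore invertible for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Let $k\in\{7,8\}$ and take $n$ from Lemma~\ref{extension}. Only admissible monomials occur in an element $F\in W_k$, and those with $r+\nu<12-k$ have $k+r+\nu=8$. Suppose that the coefficients of $F$ at the latter vanish. By Lemmas~\ref{taylor} and~\ref{peak}, we can subtract the restriction of a cusp form from $F$ so that the difference vanishes to order $n$ at $p$. By Lemma~\ref{extension}, $F$ is then in the image of $\res_k$.

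For $k=7$ there are exactly $\epsilon$ admissible pairs with $r+\nu=1$. So $\dim\coker\res_7\leq\epsilon$, and Proposition~\ref{obstruction} gives equality.

For $k=8$ only the pair $(0,0)$ remains, and it is admissible when $6\mid j+8$. In that case choose $f\in S_{j+8}(\Gamma_1)$ with $f(\omega)\neq0$, and a form in $M_8$ that the Siegel operator maps to $fx^j$. On $z=0$ its coefficient of $x^j$ has weight $8$ in $\tau_2$, so it equals $f(\tau_1)E_4(\tau_2)^2$. This is non-zero at $\tau_0$. Hence $\res_8$ is surjective.
\end{proof}

\subsection{The structure of $M^i_{(j,\ast)}$}\label{sec:statement}
Let $\beta_{n,k}=\dim\Tor^R_n(M,\C)_k$. For $n=0,1,2$ these numbers count the generators, the relations and the second syzygies of weight $k$ in a minimal free resolution. Those with $k\equiv i\ (2)$ belong to $M^i_{(j,\ast)}$.

\begin{mainthm}
Let $j\geq0$ be even and let $i\in\{0,1\}$.
\begin{enumerate}
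\item[(a)] The module $M^i_{(j,\ast)}$ is free if and only if $j\in\{0,4,6,8,12\}$. Its projective dimension is $1$ for
\[
(j,i)=(2,1),\ (10,0),\ (10,1),\ (14,1),\ (16,0),
\]
and it is $2$ in all remaining cases. For $j=12$ the weights of a basis are
\begin{align*}
&4,6,6,8,8,10,10,12,12,12,14,14,16&&(i=0),\\
&7,9,9,11,11,11,13,13,15,15,17,17,19&&(i=1).
\end{align*}
\item[(b)] The module $M^i_{(j,\ast)}$ is generated in weights $k\leq23$ if $j\geq4$, in weights $k\leq20$ if $j\geq28$, and in weights $k\leq19$ if $j$ is sufficiently large.
\item[(c)] Let $j$ be sufficiently large, with $\epsilon=0$ if $j\equiv2\ (6)$ and $\epsilon=1$ otherwise. For odd $k$,
\begin{align*}
\beta_{0,k}\neq0&\iff3\leq k\leq17+2\epsilon,\\
\beta_{1,k}\neq0&\iff13\leq k\leq27+2\epsilon,\\
\beta_{2,k}\neq0&\iff25\leq k\leq33.
\end{align*}
Moreover $\beta_{0,19}=\beta_{1,29}=\epsilon$, and coefficient by coefficient
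\[
\sum_{n,\ k\ \mathrm{odd}}\beta_{n,k}\,s^nt^k=\frac{j^3}{17280}\,(t^3+3t^5+4t^7+3t^9+t^{11})(1+st^{10})(1+st^{12})+O(j^2).
\]
\end{enumerate}
\end{mainthm}

\begin{remark}
The bound $23$ is attained by van Dorp's module $M^1_{(6,\ast)}$, and by (c) the bound $19$ is attained for all large $j\not\equiv2\ (6)$. The module $M^1_{(j,\ast)}$ has rank $j+1$, but it needs about $j^3/1440$ generators. For large $j$, generators and relations occur together in the weights $13$, $15$ and $17$, so they partly cancel in the numerator of the Hilbert--Poincar\'e series.

For large $j$, part (c) and Tsushima's formula give the exact Betti numbers in every odd weight other than $13$, $15$, $17$, $25$ and $27$. In these five weights the exact values depend on the images of $\res_3$ and $\res_5$, which we have not determined. Our proof gives no explicit value for ``sufficiently large''.
\end{remark}

\section{Proof of the main theorem}
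For $j\leq10$, parts (a) and (b) can be read from the known presentations \cite{igusa2,satoh,ibukiyama,vandorp,kiyuna,takemori}. We assume $j\geq12$.

Since $\phi_4,\phi_6$ is a regular sequence on $M$, the Betti numbers of $M$ over $R$ are those of $N$ over $\C[\chi_{10},\chi_{12}]$. So $\beta_{2,k}$, $\beta_{1,k}$ and $\beta_{0,k}$ are the dimensions of the homology groups of the Koszul complex
\begin{equation}\label{koszulN}
0\to N_{k-22}\to N_{k-10}\oplus N_{k-12}\to N_k\to0.
\end{equation}
The forms $\chi_{10}$ and $\chi_{12}$ have no common zero on $C$. This gives an exact sequence
\begin{equation}\label{koszulW}
0\to W_{k-22}\to W_{k-10}\oplus W_{k-12}\to W_k\to H^1(\cW_{k-22}),
\end{equation}
and we compare the two by means of the restriction maps.

\medskip\noindent\emph{Part (a).}
For $j=12$ both modules are free, by Lemmas~\ref{criterion} and~\ref{gaps}. All the maps $\res_k$ are then bijective, by (\ref{inj}) and (\ref{surj}). So $\dim N_k=e_C(k)$ for $k\geq2$ by Proposition~\ref{restriction}, while $N_k=0$ for $k\leq1$. For $k=2,3,\dots,19$, formula (\ref{RR}) gives
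\[
0,\ 0,\ 1,\ 0,\ 2,\ 1,\ 2,\ 2,\ 2,\ 3,\ 3,\ 2,\ 3,\ 2,\ 4,\ 3,\ 4,\ 4.
\]
In this range $\beta_{0,k}=\dim N_k-\dim N_{k-10}-\dim N_{k-12}$. This yields the stated weights. There are $13$ of each parity, which is the rank, so there are no others.

For $j\geq14$ we have $h^2(k)=s_{j+2}>0$ for all $k\leq-j$, so neither module is free. We have $h^1(1)\geq s_{j+2}s_j>0$ for $j\geq16$. We also have $h^1(0)\geq s_{j+2}s_{j-2}>0$ for $j=14$ and for $j\geq18$. In these cases the projective dimension is $2$, by Lemma~\ref{criterion} and Proposition~\ref{cohomology}.

The cases $(j,i)=(14,1)$ and $(16,0)$ remain. For $k\equiv i\ (2)$ and $k\leq1$, the number $j+2k-2$ is $14$ or at most $10$, so $m(k)=0$ by (\ref{values}). The weight $1-j/2$ has the other parity, and $H^1(\cF_2)=0$ by Lemma~\ref{gaps}. So $H^1(\cF_k)=0$ for all $k\equiv i\ (2)$, and the projective dimension is $1$.

\medskip\noindent\emph{Part (b).}
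For $k\geq13$ we have $N_k=W_k$ by Proposition~\ref{restriction}, and hence
\begin{equation}\label{betazero}
\beta_{0,k}=\dim W_k\big/\bigl(\chi_{10}\res_{k-10}(N_{k-10})+\chi_{12}\res_{k-12}(N_{k-12})\bigr).
\end{equation}
If $k\geq21$, both restriction maps in (\ref{betazero}) are surjective, so (\ref{koszulW}) gives
\[
\beta_{0,k}\leq\dim H^1(\cW_{k-22}).
\]
This is zero for $k\geq24$ by Proposition~\ref{restriction}. If $j\geq28$, it is zero for $k\geq21$ by Proposition~\ref{stable}. For large $j$ the same argument applies to $k=20$, since $\res_8$ is then surjective by Proposition~\ref{large}.

\medskip\noindent\emph{Part (c).}
Let $j$ be large and $k$ odd. By Proposition~\ref{stable} and (\ref{RR}), we have $H^1(\cW_l)=0$ and $\dim W_l=O(j^2)$ for each fixed $l$. The Hilbert--Poincar\'e series of $N$ is $(1-t^4)(1-t^6)$ times that of $M$. So (\ref{asymptotic}) gives, coefficient by coefficient,
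\[
\sum_{k\ \mathrm{odd}}\dim N_k\,t^k=\frac{j^3}{17280}\,(t^3+3t^5+4t^7+3t^9+t^{11})+O(j^2).
\]

Since $N_l=0$ for $l\leq1$, the complex (\ref{koszulN}) shows that $\beta_{0,k}=\dim N_k$ and $\beta_{1,k}=0$ for $k\leq11$, and that $\beta_{2,k}=0$ for $k\leq23$. For $k\geq13$ we have $\beta_{0,k}\le\dim N_k=O(j^2)$. By (\ref{betazero}) and Proposition~\ref{obstruction}, $\beta_{0,k}>0$ for $k=13,15,17$, and $\beta_{0,19}\geq\epsilon$. On the other hand, $W_{19}=\chi_{10}W_9+\chi_{12}W_7$ by (\ref{koszulW}), the map $\res_9$ is surjective, and $\dim\coker\res_7=\epsilon$. So $\beta_{0,19}=\epsilon$. By (b) there are no generators of higher weight.

For $k\geq25$ the last two terms of (\ref{koszulN}) coincide with the corresponding terms of (\ref{koszulW}). Therefore
\[
\beta_{1,k}=\dim\coker\res_{k-22},\qquad\beta_{2,k}=\dim\ker\res_{k-22}=\dim N_{k-22}+O(j^2).
\]
Proposition~\ref{obstruction} now gives $\beta_{1,25},\beta_{1,27}>0$, and Proposition~\ref{large} gives $\beta_{1,29}=\epsilon$. Proposition~\ref{restriction} gives $\beta_{1,k}=0$ for $k\geq31$ and $\beta_{2,k}=0$ for $k\geq35$.

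Finally, the Euler characteristic of (\ref{koszulN}) gives
\[
\beta_{1,k}=\dim N_{k-10}+\dim N_{k-12}+O(j^2)
\]
for every odd $k$. This proves the asymptotic formula. That formula shows in turn that $\beta_{0,k}>0$ for $3\leq k\leq11$, that $\beta_{1,k}>0$ for $13\leq k\leq23$, and that $\beta_{2,k}>0$ for $25\leq k\leq33$. \qed

\begin{thebibliography}{99}\small
\bibitem{aokiibukiyama} H. Aoki and T. Ibukiyama, Simple graded rings of Siegel modular forms, differential operators and Borcherds products, \emph{Internat. J. Math.} 16 (2005).
\bibitem{birkar} C. Birkar, The augmented base locus of real divisors over arbitrary fields, \emph{Math. Ann.} 368 (2017), arXiv:1312.0239.
\bibitem{boucksom} S. Boucksom, On the volume of a line bundle, \emph{Internat. J. Math.} 13 (2002).
\bibitem{candelorifranc} L. Candelori and C. Franc, Vector-valued modular forms and the modular orbifold of elliptic curves, \emph{Int. J. Number Theory} 13 (2017).
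\bibitem{cfg1} F. Cl\'ery, C. Faber and G. van der Geer, Covariants of binary sextics and vector-valued Siegel modular forms of genus two, \emph{Math. Ann.} 369 (2017).
\bibitem{cfg2} F. Cl\'ery, C. Faber and G. van der Geer, Covariants of binary sextics and modular forms of degree 2 with character, \emph{Math. Comp.} 88 (2019).
\bibitem{clerygeer} F. Cl\'ery and G. van der Geer, On vector-valued Siegel modular forms of degree 2 and weight $(j,2)$, with two appendices by G. Chenevier, \emph{Doc. Math.} 23 (2018), 1129--1156.
\bibitem{vandorp} C. van Dorp, Generators for a module of vector-valued Siegel modular forms of degree 2, arXiv:1301.2910.
\bibitem{geer} G. van der Geer, Siegel modular forms and their applications, in \emph{The 1-2-3 of modular forms}, Springer, 2008.
\bibitem{ibukiyama} T. Ibukiyama, Vector valued Siegel modular forms of symmetric tensor weight of small degrees, \emph{Comment. Math. Univ. St. Pauli} 61 (2012), 51--75.
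\bibitem{igusa1} J. Igusa, On Siegel modular forms of genus two, \emph{Amer. J. Math.} 84 (1962).
\bibitem{igusa2} J. Igusa, Modular forms and projective invariants, \emph{Amer. J. Math.} 89 (1967), 817--855.
\bibitem{kawamata} Y. Kawamata, Characterization of abelian varieties, \emph{Compositio Math.} 43 (1981).
\bibitem{kiyuna} T. Kiyuna, Vector-valued Siegel modular forms of weight $\det^k\otimes\Sym(8)$, \emph{Internat. J. Math.} 26 (2015), 1550004.
\bibitem{lan} K.-W. Lan, Vanishing theorems for coherent automorphic cohomology, \emph{Res. Math. Sci.} 3 (2016).
\bibitem{lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem{ns} M. S. Narasimhan and C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, \emph{Ann. of Math.} 82 (1965).
\bibitem{petersen} D. Petersen, Cohomology of local systems on the moduli of principally polarized abelian surfaces, \emph{Pacific J. Math.} 275 (2015), arXiv:1310.2508.
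\bibitem{pilatsimerman} J. Pila and J. Tsimerman, Ax--Lindemann for $\mathcal A_g$, \emph{Ann. of Math.} 179 (2014).
\bibitem{satoh} T. Satoh, On certain vector valued Siegel modular forms of degree two, \emph{Math. Ann.} 274 (1986).
\bibitem{takemori} S. Takemori, Structure theorems for vector valued Siegel modular forms of degree 2 and weight $\det^k\otimes\Sym(10)$, \emph{Internat. J. Math.} 27 (2016), 1650101.
\bibitem{tian} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J. Differential Geom.} 32 (1990).
\bibitem{tsushima} R. Tsushima, An explicit dimension formula for the spaces of generalized automorphic forms with respect to $Sp(2,\Z)$, \emph{Proc. Japan Acad. Ser. A} 59 (1983).
\end{thebibliography}

\end{document}
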